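# Statistical-Computational Trade-offs for Density Estimation Beyond the List-of-Points Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In density estimation, we preprocess $k$ distributions over $[n]$. We then receive samples from one of them and must name a distribution close to it. A linear scan succeeds with $O(\log k)$ samples, while $O(n)$ samples allow query time $nk^{\rho}$ for any $\rho>0$. Aamand et al. (2024) proved that list-of-points data structures must trade samples against time.

We give, to our knowledge, the first polynomial query-time lower bounds that hold for *arbitrary* data structures with polynomial preprocessing time. Each assumes the curse of dimensionality for exact nearest neighbor search, together with one average-case hypothesis. Under subexponential Module-LWE, a data structure using $O(\log k)$ samples cannot have query time $k^{1-\delta}$ for any $\delta>0$. The linear scan is therefore essentially optimal at the optimal sample complexity. Under bipartite planted clique, query time $k^{1/2-\delta}$ requires $k^{\Omega(1)}$ samples, even on random datasets. Both proofs turn a worst-case query into a sequence that no efficient algorithm can distinguish from independent samples.

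## 1 Introduction

A data structure for density estimation stores distributions $p_1,\dots,p_k$ over $[n]$. Given samples from an unknown distribution $q$, it must report some $p_i$ with
$$\|q-p_i\|_1\le C\min_j\|q-p_j\|_1+\epsilon .$$
In the *realizable* case, $q$ is one of the stored distributions. The problem is also called hypothesis selection. For constant $\epsilon$ its sample complexity is $\Theta(\log k)$ [DL01], and recent algorithms attain the optimal approximation factors in time nearly linear in $k$ [AAC+26, KST26]. The question here is whether preprocessing can bring the query time well below $k$. Table 1 lists the known bounds and ours.

| Samples | Query time | Comment | Reference |
|---|---|---|---|
| $\log k$ | $k$ | | [AAC+23] |
| $n$ | $nk^{\rho}$ | any $\rho>0$ | [KOPS15]+[IM98] |
| $n/s$ | $n+k^{1-\Omega(1)/s}$ | $s\le\operatorname{polylog} n$ | [AAC+23] |
| $n/s$ | $n/s+k^{1-\Omega(1)/\log s}$ | half-uniform distributions | [AAC+24] |
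| $n/s$ | $k^{1-O(1)/\log s}$ | *lower bound, list-of-points model* | [AAC+24] |
| $\log^{c}k$, some $c>1$ | $k^{1-\delta}$ | *conditional lower bound, all data structures* | Theorem 3.1 |
| $k^{\gamma}$, some $\gamma>0$ | $k^{1/2-\delta}$ | *conditional lower bound, all data structures* | Theorem 4.1 |

*Table 1: The realizable case with constant $\epsilon$ and polynomial space. Constant factors are omitted. The last two rows concern polynomial preprocessing time and hold for every $\delta>0$.*

The closest work is that of Aamand, Andoni, Chen, Indyk, Narayanan, Silwal and Xu [AAC+24]. Their lower bound is proved in the list-of-points model [ALRW17], where the dataset is placed into data-independent buckets and a query scans some of the buckets. The model excludes data-dependent hashing, graph search and algebraic methods. For nearest neighbor search it is known to be suboptimal in some regimes [McC24]. This leaves open whether density estimation has a statistical-computational gap for general data structures. We give conditional proofs that it does.

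- **Near-linear lower bound.** No data structure with polynomial preprocessing has both $O(\log k)$ samples and query time $k^{1-\delta}$ (Theorem 3.1). This holds in the realizable case with half-uniform distributions, and hence in the agnostic case for every $C$. It holds for $n\approx k^{\beta}$ with any $\beta>0$, so the gap is nearly as large as possible. For example, when $n=k^{0.01}$, the query time is $O(k^{0.02})$ with $O(n)$ samples but cannot be $O(k^{0.99})$ with $O(\log k)$ samples.

- **Polynomial sample lower bound.** On the random instance of [AAC+24], query time $k^{1/2-\delta}$ requires $k^{\Omega(1)}$ samples (Theorem 4.1). This is exponentially more than the statistical optimum.

- **Assumptions.** Both theorems are reductions from worst-case exact nearest neighbor search. The first reduction is correct under Module-LWE, and the second under bipartite planted clique. Some hardness assumption for exact nearest neighbor search is necessary (Remark 2.4). We do not use the Strong Exponential Time Hypothesis, whose refutation was recently announced [Ope26].

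- **Techniques.** A reduction that could quickly sample from the hidden distribution could draw $O(n)$ samples and run the second algorithm in Table 1. Our reductions instead produce samples that only *look* independent, even given the whole dataset.

  They start from Merlin–Arthur protocols for inner products [AW09], as do the known hardness results for approximate similarity search [ARW17, Rub18]. Those results use adversarial queries. Earlier average-case hardness for orthogonal vectors concerns algebraic variants [BRSV17] or is conjectured outright [KPR25].

  The first reduction borrows from inner-product predicate encryption [KSW08, AFV11], rank-one masking of keys [Ser24], and Gaussian noise rerandomization [KY16]. Its new step is to enumerate all possible noise values and split decryption into many small tests, which become the samples. The second reduction hides the acceptance graph of a protocol inside a random graph, an idea used for cryptographic purposes in [ABI+23].

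- **Open questions.** Our bounds are conditional, and they restrict preprocessing time as well as space. They also do not reach the regime of $n/\operatorname{polylog} n$ samples, which [AAC+24] handles in the restricted model. Can that regime be reached for general data structures? Can the exponent $1/2$ in Theorem 4.1 be raised to $1$?

## 2 Preliminaries and Roadmap for the Lower Bounds

**Notation.** Logarithms are to base 2. A distribution is *half-uniform* if it is uniform on $n/2$ elements of $[n]$. Throughout, $\beta>0$ is an arbitrary constant and $n=2\lceil k^\beta\rceil$.

A *data structure* is a pair of uniform randomized word-RAM algorithms, one for preprocessing and one for queries. A clock enforces their time bounds even on inputs that violate a promise. Writes made during a query are undone afterwards.

**Definition 2.1 (Half-uniform density estimation, $\mathrm{DE}(m)$).**
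1. The dataset is a list of $k$ half-uniform distributions over $[n]$.
2. The query consists of $m$ independent samples from some $p^*$ in the list.
3. For every dataset and every $p^*$, the data structure must report a listed $p$ with $\|p-p^*\|_1\le 1/2$ with probability at least $0.99$.

**Definition 2.2 (Random density estimation, $\mathrm{RDE}(m)$).**
1. The dataset is a uniform matrix $D\in\{0,1\}^{k\times n}$. Row $a$ represents the uniform distribution $p_a$ on its support.
2. The query consists of $m$ independent samples from $p_{a^*}$, for a uniform $a^*\in[k]$.
3. The data structure must report $a^*$ with probability at least $0.99$, over all the randomness.

This is the problem $\mathrm{URDE}(1/2,s)$ of [AAC+24], with a fixed number of samples in place of a Poisson number.

In *exact nearest neighbor search*, we preprocess $K$ points of $\{0,1\}^d$. For every dataset and query, we must return a point at minimum Hamming distance with probability at least $2/3$. The following is a form of the classical curse of dimensionality conjecture (see [BOR99]).

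**Hypothesis 2.3 ($\mathrm{NN}(b)$).** For $b>1$, the hypothesis $\mathrm{NN}(b)$ says that there are no constants $A,\delta>0$ for which exact nearest neighbor search in dimension $\lceil\log^bK\rceil$ has preprocessing time $O(K^A)$ and query time $O(K^{1-\delta})$.

The hypothesis $\mathrm{NN}(1)$ says that for all $A,\delta>0$ there is a $C$ for which these bounds are impossible in dimension $\lceil C\log K\rceil$.

The hypothesis becomes weaker as $b$ grows. It concerns queries answered one at a time, so fast batch algorithms do not contradict it. See [AJW25, GGKS26] for recent data structures for the related partial match problem.

**Remark 2.4.** Exact nearest neighbor search in dimension $n$ solves $\mathrm{DE}(O(\log k))$. Store the indicator vectors of the supports, and query the indicator vector of the sample. The nearest support contains every sample. A distribution at distance more than $1/2$ from $p^*$ does so with probability at most $(3/4)^m$. Thus any lower bound for this problem implies a lower bound for exact nearest neighbor search, though in a higher dimension than Hypothesis 2.3 assumes.

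For a power of two $j$, let $R=\mathbb Z[X]/(X^j+1)$, identified with $\mathbb Z^j$ through coefficients. Let $R_Q=R/QR$. The torus $\mathbb T_Q=\mathbb R^j/Q\mathbb Z^j$ is an $R$-module.

**Hypothesis 2.5 (Subexponential Module-LWE [BGV12, LS15], $\mathrm{MLWE}(\eta,\theta)$).** Let $N=jL$ be sufficiently large. Let $Q\le 2^{N^\theta}$ be a product of distinct primes congruent to $1$ modulo $2j$. Then no circuit of size $2^{N^\eta}$ has advantage $1/N$ in distinguishing samples
$$(a,\ \langle a,\Delta\rangle+\xi)\in R_Q^L\times\mathbb T_Q$$
from uniform ones. Here $\Delta\in R_Q^L$ is uniform and shared by all samples. Each sample has its own independent uniform $a$ and noise $\xi\sim\mathcal N(0,N^2I_j)$. Real numbers are given to $N$ binary places.

Known lattice reduction attacks take time roughly $2^{N^{1-\theta}}$, so the hypothesis is plausible whenever $\eta+\theta<1$. For the case of $O(\log k)$ samples, we need only some $\eta>1/2$ and some $\theta>0$.

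The last hypothesis is the bipartite planted clique conjecture (see [BB20]), stated against circuits.

**Hypothesis 2.6 (BPC).** Fix $\beta,\epsilon>0$, and let $k_1\le k^{1/2-\epsilon}$ and $n_1\le n^{1/2-\epsilon}$. Circuits of size $\operatorname{poly}(k)$ have advantage $o(1)$ in distinguishing a uniform matrix in $\{0,1\}^{k\times n}$ from one in which a uniformly placed $k_1\times n_1$ submatrix has been set to all ones.

Both reductions start from the following promise problem.

**Definition 2.7 (Unique inner product, UIP).** Preprocess $x_1,\dots,x_K\in\{0,1\}^d$ and $\tau\in\{0,\dots,d\}$. A query $z\in\{0,1\}^d$ is promised to satisfy $\langle x_i,z\rangle=\tau$ for exactly one index $i=i^*$. The data structure must report $i^*$ with probability at least $1/4$.

**Lemma 2.8.** A data structure for UIP in dimension $2d+1$ gives one for exact nearest neighbor search in dimension $d$. Both running times grow by a factor $\operatorname{poly}(d,\log K)$.

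*Proof.* Map a data point $x$ to $(x,\bar x,1)$ and a query $z$ to $(\bar z,z,1)$, where the bar denotes complement. Their inner product is the Hamming distance plus one.

For each $\tau\in[d+1]$ and $h\in[\lceil\log K\rceil+1]$, build 40 independent UIP structures. In each, keep every vector with probability $2^{-h}$ and replace it by zero otherwise. On a query, run all the structures and return the closest reported point.

Suppose there are $t$ nearest neighbors. Choose the corresponding $\tau$, and choose $h$ with $1/4<t2^{-h}\le1/2$. Exactly one nearest neighbor is kept with probability at least $1/8$. The failure probability is therefore at most $(31/32)^{40}<1/3$. ∎

The next lemma is a version of the polynomial encoding in [AW09]. For $t\in R$, let $M_t$ be the matrix of multiplication by $t$.

**Lemma 2.9.** Let $T=\lceil d/j\rceil+1$. For each $\tau$, there are at most $(2d+1)^j$ *guesses* $\Phi$, and maps $u_\Phi,v:\{0,1\}^d\to R^T$ computable in time $\operatorname{poly}(d,j)$, such that $t=\langle u_\Phi(x),v(z)\rangle$ satisfies the following.
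1. If $\langle x,z\rangle=\tau$, then $t=0$ for some guess.
2. If $\langle x,z\rangle\ne\tau$, then for every guess $M_t$ is nonsingular and $\|M_t\|_{\rm op}\le2dj$.

*Proof.* Pad $x$ and $z$ with zeros and cut them into $T-1$ blocks of length $j$. For block $l$, put
$$\hat x_l=\sum_{h=0}^{j-1}x_{l,h}X^h,\qquad \check z_l=\sum_{h=0}^{j-1}z_{l,h}X^{-h}.$$
The element $\Pi=\sum_l\hat x_l\check z_l$ has constant coefficient $\langle x,z\rangle$, and all its coefficients lie in $[-d,d]$.

A guess is an element $\Phi\in R$ with constant coefficient $\tau$ and all coefficients in $[-d,d]$. Set
$$u_\Phi(x)=(\hat x_1,\dots,\hat x_{T-1},-\Phi),\qquad v(z)=(\check z_1,\dots,\check z_{T-1},1),$$
so that $t=\Pi-\Phi$.

In case 1, take $\Phi=\Pi$. In case 2, the constant coefficient of $t$ is nonzero. Since $R$ is a domain, $M_t$ is nonsingular. Multiplication by $X$ is an isometry, so $\|M_t\|_{\rm op}\le\|t\|_1\le 2dj$. ∎

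We also use a consequence of the Siegel–Walfisz theorem.

**Fact 2.10.** If $j\le(\log Y)^{O(1)}$ is a power of two, then $[Y,2Y]$ contains $\Theta(Y/(j\log Y))$ primes $\pi\equiv1\pmod{2j}$. For each such prime, $X^j+1$ has $j$ distinct roots in $\mathbb F_\pi$, and each root defines a surjective ring homomorphism $R\to\mathbb F_\pi$.

**Roadmap.** For each guess, we turn $x_1,\dots,x_K$ into a randomized dataset and turn $z$ into a list of purported samples. For the correct guess, we show that the dataset and the list together are indistinguishable from a legitimate instance whose answer reveals $i^*$. The success probability in Definition 2.7 concerns one fixed query, so indistinguishability is needed for only one query at a time. This lets us reuse the preprocessing randomness, even though several queries taken together could expose the simulation.

## 3 A near-linear lower bound for the half-uniform density estimation problem

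**Theorem 3.1 (Lower bound for DE).** Let $\frac12<\eta<1$ and $\theta>0$, and let
$$1<b<3-1/\eta,\qquad 1<c<1+\theta/\eta .$$
Assume $\mathrm{MLWE}(\eta,\theta)$ and $\mathrm{NN}(b)$. Then for all $\beta,\delta>0$, no data structure solves $\mathrm{DE}(\lceil\log^ck\rceil)$ with preprocessing time $\operatorname{poly}(k)$ and query time $O(k^{1-\delta})$.

If MLWE holds for all $\eta+\theta<1$, the theorem covers all $b,c>1$ with $b+c<3$. At one extreme, hardness of nearest neighbor search in dimension $\log^{1.99}K$ suffices for the sample-optimal case. At the other, the lower bound extends to $\log^{1.99}k$ samples.

Suppose such a data structure $\mathcal D$ exists, and assume $\delta<1$. We use it to solve UIP on $K$ vectors of dimension $d=O(\kappa^b)$, where $\kappa=\log K$.

**Parameters.** Fix $\zeta>0$ small enough that
$$1/\eta+b-2+4\zeta<1,\qquad c-1+3\zeta<\theta/\eta. \tag{1}$$

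- Let $j$ be the power of two in $[\kappa^{1-\zeta},2\kappa^{1-\zeta})$. Lemma 2.9 gives $T=O(\kappa^{b-1+\zeta})$ and $K^{o(1)}$ guesses.
- Let $L=\lceil\kappa^{1/\eta-1+2\zeta}\rceil$ and $N=jL$. Then $N=\Theta(\kappa^{1/\eta+\zeta})$, so $2^{N^\eta}=K^{\omega(1)}$.
- Let $Y=2^{\kappa^\zeta}$. Let $Q$ be a product of $P=\lceil\kappa^{c-1+2\zeta}\rceil$ distinct primes from Fact 2.10. By (1), $\log Q\le N^\theta$ for large $K$.
- Let $\ell=\lceil c/\zeta\rceil+2$ and $\sigma=4djN$.
- Let $\mathcal E$ consist of the elements of $R^\ell$ whose coefficients all have absolute value at most $\sigma\kappa$. Then $|\mathcal E|=2^{O(j\log\kappa)}=K^{o(1)}$.
- Let $k=K|\mathcal E|=K^{1+o(1)}$ and $m=\lceil\log^ck\rceil$.

The noise has only $j\ell$ coefficients, few enough to enumerate, while the lattice dimension $jL$ is large enough to resist every polynomial-time attack.

By the Chinese remainder theorem, $R_Q$ is a product of $M=jP=\Theta(\kappa^{c+\zeta})$ prime fields, each of size between $Y$ and $2Y$. Write $\rho_r:R_Q\to\mathbb F^{(r)}$, for $r\in[M]$, for the projections. We apply them entrywise to vectors and matrices. Let
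$$\mathcal X=\{(r,\alpha,W):\ r\in[M],\ \alpha\in(\mathbb F^{(r)})^\ell,\ W\in(\mathbb F^{(r)})^{L\times T}\}.$$
By (1), $\log|\mathcal X|=O(LT\kappa^\zeta)=o(\kappa)$. Let $\nu$ be the distribution on $\mathcal X$ that picks $r$ uniformly and then picks $(\alpha,W)$ uniformly.

Fix a map $\iota:[n/2]\to\mathcal X$ in which the preimage of each $\chi$ is an interval whose length is within one of $\nu(\chi)n/2$. These intervals are nonempty for large $K$. The image of the uniform distribution is within total variation distance $|\mathcal X|/n=K^{-\Omega(1)}$ of $\nu$.

We identify $[n]$ with $[n/2]\times\{0,1\}$. For an element of a prime field, $\operatorname{bit}(\cdot)$ denotes the parity of its least nonnegative representative.

**Preprocessing.** Do the following independently for each guess $\Phi$, writing $u_i=u_\Phi(x_i)$.

1. For $h\in[\ell]$, draw uniform $S_h\in R_Q^{L\times T}$ and $y_h\in R_Q$.
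2. For $i\in[K]$, draw a uniform $a_i\in R_Q^L$. Draw $e_i=(e_{i,1},\dots,e_{i,\ell})\in R^\ell$ by rounding independent $\mathcal N(0,\sigma^2)$ coefficients to the nearest integer. Set
$$g_{i,h}=a_i^{\top}S_hu_i+y_h+e_{i,h}\in R_Q .$$
3. For each $(i,f)\in[K]\times\mathcal E$, define on $\mathcal X$ the function
$$F_{i,f}(r,\alpha,W)=\sum_{h=1}^{\ell}\alpha_h\,\rho_r(g_{i,h}-f_h)-\rho_r(a_i)^{\top}W\rho_r(u_i).$$
Let $p_{i,f}$ be uniform on $\{(w,\operatorname{bit}F_{i,f}(\iota(w))):w\in[n/2]\}$.
4. Build $\mathcal D$ on these $k$ half-uniform distributions.

**Query.** Let $v=v(z)$. Do the following for each guess.

1. For $h\in[\ell]$, draw a uniform $\Delta_h\in R_Q^L$ and set $W_h=S_h-\Delta_hv^{\top}$.
2. Generate $m$ samples. For each, draw $r$ and then $\alpha$ uniformly, and put $W=\sum_h\alpha_h\rho_r(W_h)$. Draw $w$ uniformly from $\iota^{-1}(r,\alpha,W)$. The sample is
$$\Big(w,\ \operatorname{bit}\sum_h\alpha_h\rho_r(y_h)\Big).$$
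3. Query $\mathcal D$ with these samples. If it returns $(i,f)$ and $\langle x_i,z\rangle=\tau$, report $i$.

**Analysis.** Fix a UIP dataset, a valid query, and a guess for which Lemma 2.9 gives $\langle u_{i^*},v\rangle=0$. Put $t_i=\langle u_i,v\rangle$. Substituting $S_h=W_h+\Delta_hv^{\top}$ gives
$$g_{i,h}=a_i^{\top}W_hu_i+y_h+\omega_{i,h},\qquad\text{where }\ \omega_{i,h}=t_i\langle a_i,\Delta_h\rangle+e_{i,h}. \tag{2}$$
In particular, $\omega_{i^*,h}=e_{i^*,h}$.

The variables $W_h$ and $\Delta_h$ are independent and uniform. The dataset and the samples can be generated from the $W_h$, $y_h$, $a_i$ and $\omega_{i,h}$ alone. Call this the *real experiment*. In the *ideal experiment*, each $\omega_{i,h}$ with $i\ne i^*$ is replaced by an independent uniform element of $R_Q$. The next two lemmas are proved in Appendix A.

**Lemma 3.2 (The masks are pseudorandom).** Under $\mathrm{MLWE}(\eta,\theta)$, circuits of size $\operatorname{poly}(K)$ have advantage $o(1)$ in distinguishing $(a_i,\omega_{i,1},\dots,\omega_{i,\ell})_{i\neq i^*}$ from uniform.

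**Lemma 3.3 (The ideal instance is legitimate).** In the ideal experiment, write $e^*=e_{i^*}$. With probability $1-o(1)$ over $(a_i,g_{i,h})_{i,h}$ and $e^*$, the following hold.
1. $e^*\in\mathcal E$.
2. Conditioned on these variables, the query is within total variation distance $o(1)$ of $m$ independent samples from $p_{i^*,e^*}$.
3. $\|p_{i,f}-p_{i^*,e^*}\|_1>1/2$ for all $i\ne i^*$ and all $f\in\mathcal E$.

*Proof of Theorem 3.1.* By Lemma 3.3 and the guarantee of $\mathcal D$, in the ideal experiment $\mathcal D$ returns a pair with first coordinate $i^*$ with probability at least $0.99-o(1)$.

Consider a circuit with $x_1,\dots,x_K$, $z$, $i^*$ and $\Phi$ hardwired. It receives the tuple in Lemma 3.2 and draws $W_h$, $y_h$, $a_{i^*}$ and $e_{i^*}$ itself. It then builds the dataset using (2), generates the samples, and runs both phases of $\mathcal D$. It accepts if the answer has first coordinate $i^*$.

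This circuit has size $\operatorname{poly}(K)$. By Lemma 3.2, the success probability in the real experiment is therefore also at least $0.99-o(1)$.

The reduction has polynomial preprocessing time. Its query time is $K^{o(1)}k^{1-\delta}=K^{1-\delta+o(1)}$. By Lemma 2.8, this contradicts $\mathrm{NN}(b)$. ∎

## 4 A sample lower bound for the random density estimation problem

**Theorem 4.1 (Lower bound for RDE).** Assume BPC, and fix $A,\beta>0$ and $0<\delta<1/2$. In each of the following cases, no data structure solves $\mathrm{RDE}(m)$ with preprocessing time $O(k^A)$ and query time $O(k^{1/2-\delta})$.

(a) $\mathrm{NN}(b)$ holds for some $1<b<2$, and $m=\lceil2^{\log^ck}\rceil$ with $0<c<2-b$.

(b) $\mathrm{NN}(1)$ holds, and $m=\lceil k^\gamma\rceil$ for a sufficiently small $\gamma=\gamma(A,\beta,\delta)>0$.

Both cases use the same reduction, applied to different protocols.

**Definition 4.2 (Gap test).** A gap test for UIP has a set of guesses and a distribution of random coins. Given a guess and the coins, $z$ determines a message in an alphabet $\Sigma$, and $x$ determines which messages are accepted. We require:
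1. If $\langle x,z\rangle=\tau$, then for some guess the message of $z$ is always accepted.
2. Otherwise, for every guess, it is accepted with probability at most $m^{-2}$.

Generating a guess, drawing the coins, computing a message and testing acceptance must each take time $K^{o(1)}$.

**Theorem 4.3 (Reduction from UIP to RDE).** Assume BPC. Let $k=\lceil K^{2/(1-\delta)}\rceil$, and let $m\to\infty$ with $m\le\sqrt K$. Suppose UIP has a gap test with at most $K^{\delta/2}$ guesses and $m^4|\Sigma|\le n^{1/4}$. Suppose a data structure $\mathcal D$ solves $\mathrm{RDE}(m)$ with preprocessing time $O(k^A)$ and query time $O(k^{1/2-\delta})$.

Then UIP has a data structure with query time $K^{1-\delta/2+o(1)}$ and preprocessing time $O(K^{A'})$, where $A'$ depends only on $A$, $\beta$ and $\delta$.

*Proof.* Do the following independently for each guess.

**Preprocessing.**
1. Draw $m$ independent sets of coins. For $i\in[K]$ and $w=(r,\mu)\in[m]\times\Sigma$, write $i\sim w$ if $x_i$ accepts $\mu$ under the $r$-th coins.
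2. Independently give each of the $k$ rows at most one label, with each $i\in[K]$ having probability $1/k$.
3. Independently give each of the $n$ columns at most one label, with each $w\in[m]\times\Sigma$ having probability $m^3/n$.
4. Set an entry of $D$ to $1$ if its row and column have labels $i\sim w$. Fill all other entries with independent uniform bits.
5. Build $\mathcal D$ on $D$, and store the list of columns carrying each label.

**Query.** For $r\in[m]$, let $w_r=(r,\mu_r)$, where $\mu_r$ is the message of $z$ under the $r$-th coins. Choose a uniform column $c_r$ with label $w_r$, and abandon this guess if there is none. Query $\mathcal D$ with $c_1,\dots,c_m$. If the returned row has a label $i$ with $\langle x_i,z\rangle=\tau$, report $i$.

Since $k^{1/2-\delta}=O(K^{1-\delta})$, the running times are as claimed.

For correctness, fix a valid query and a guess for which $x_{i^*}$ always accepts. Let $J_i=\{r:i\sim w_r\}$ and $\ell_0=\lceil\log k/\log m\rceil$. For $i\ne i^*$,
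$$\Pr[|J_i|\ge\ell_0]\le m^{\ell_0}\cdot m^{-2\ell_0}\le1/k .$$
Hence, with probability $1-o(1)$, the coins satisfy $|J_i|\le \ell_0$ for all $i\neq i^*$. Fix such coins.

With probability $(1-1/k)^{k-1}\ge1/e$, exactly one row $a^*$ has label $i^*$. Condition on this event. By Lemma 4.4 below, $\mathcal D$ then returns $a^*$ with probability at least $0.99-o(1)$. The overall success probability is at least $0.99/e-o(1)>1/4$. ∎

**Lemma 4.4.** Under BPC and the conditioning above, circuits of size $\operatorname{poly}(k)$ have advantage $o(1)$ in distinguishing $(D,a^*,c_1,\dots,c_m)$ from the dataset, hidden row and samples of $\mathrm{RDE}(m)$.

The proof is in Appendix B. For case (b) of Theorem 4.1, we use the following protocol.

**Theorem 4.5 ([Rub18, Theorem 3.1]).** For every $2\le T\le d'$, set disjointness over $[d']$ has a computationally efficient Merlin–Arthur protocol of the following form. Merlin sends Alice $O(d'\log T/T)$ bits. Alice and Bob then toss $O(\log d')$ shared coins, and Bob sends Alice $O(T\log T)$ bits. If the sets are disjoint, some message from Merlin makes Alice always accept. Otherwise she accepts with probability at most $1/2$, whatever Merlin sends.

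*Proof of Theorem 4.1.* By Theorem 4.3 and Lemma 2.8, it suffices to construct suitable gap tests. Write $\kappa=\log K$, so that $\log k=\Theta(\kappa)$.

(a) Here $d=O(\kappa^b)$. Fix $0<\zeta<2-b-c$, and apply Lemma 2.9 with $j=\Theta(\kappa^{1-\zeta})$. There are $K^{o(1)}$ guesses.

The coins choose a uniform prime $\pi\equiv1\pmod{2j}$ in $[m^3,2m^3]$ and a homomorphism $\rho:R\to\mathbb F_\pi$ as in Fact 2.10. The message is $\mu=\rho(v(z))$, and it is accepted if $\langle\rho(u_\Phi(x)),\mu\rangle=0$. The first requirement of a gap test follows from Lemma 2.9.

If $\langle x,z\rangle\ne\tau$, acceptance means that $\rho(t)=0$ for $t=\langle u_\Phi(x),v(z)\rangle$. Then $\pi$ divides the index $[R:tR]=|\det M_t|$, which lies between $1$ and $(2dj)^j$. At most $j\log(2dj)$ primes do so. By Fact 2.10, the acceptance probability is at most $\operatorname{poly}(\kappa)/m^3\le m^{-2}$.

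Finally, $\log|\Sigma|=O(T\log m)=O(\kappa^{b-1+\zeta+c})=o(\kappa)$, so $m^4|\Sigma|\le n^{1/4}$.

(b) Let $C$ be the constant given by $\mathrm{NN}(1)$ for the parameters $A'+1$ and $\delta/3$. The UIP dimension is $d=2\lceil C\kappa\rceil+1$.

Cut the coordinates into blocks of a constant length $B$, chosen so that $(B+1)^{\lceil d/B\rceil}\le K^{\delta/4}$. As in [CW19], guess block inner products $\tau_l\in\{0,\dots,B\}$ with sum $\tau$. They are all correct exactly when the sets
$$\{(l,w):w\in\{0,1\}^B,\ \langle x_l,w\rangle\ne\tau_l\}\qquad\text{and}\qquad\{(l,z_l)\}_l$$
are disjoint. These sets lie in a universe of size $O(\kappa)$.

Apply Theorem 4.5 with a constant $T$ large enough that Merlin's message has at most $(\delta/4)\kappa$ bits, and include that message in the guess. Repeat the randomized part $\lceil2\log m\rceil$ times. The result is a gap test with at most $K^{\delta/2}$ guesses and $|\Sigma|\le m^{C'}$, where $C'$ does not depend on $\gamma$. For small enough $\gamma$, both $m^4|\Sigma|\le n^{1/4}$ and $m\le\sqrt K$ hold. ∎

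## Appendix A: Omitted Proofs of Section 3

*Proof of Lemma 3.2.* Replace the columns $(\omega_{i,h})_{i\ne i^*}$ by uniform ones, for one value of $h$ at a time. Given the $a_i$, a distinguisher can generate all the other columns itself. Since $\ell$ is constant, it suffices to treat one column.

Given challenge samples $(a_i,b_i)\in R_Q^L\times\mathbb T_Q$ for $i\ne i^*$, draw independently
$$\xi_i'\sim\mathcal N\big(0,\ \sigma^2I-N^2M_{t_i}M_{t_i}^{\top}\big).$$
By Lemma 2.9, $N\|M_{t_i}\|_{\rm op}\le\sigma/2$, so this covariance is at least $\frac34\sigma^2I$. Output $a_i$ together with the coefficientwise rounding
$$\lfloor t_ib_i+\xi_i'\rceil\in R_Q .$$

Suppose $b_i=\langle a_i,\Delta\rangle+\xi_i$. Then $t_i\xi_i+\xi'_i$ has distribution $\mathcal N(0,\sigma^2I)$. Rounding commutes with integer translations, so the output is distributed as $t_i\langle a_i,\Delta\rangle+e_{i,h}$.

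Suppose instead that $b_i$ is uniform. The integer matrix $M_{t_i}$ is nonsingular, so it defines a continuous surjective homomorphism from the torus $\mathbb T_Q$ to itself. This is true even when $t_i$ is not invertible modulo $Q$. Hence $t_ib_i$ is uniform on $\mathbb T_Q$, and the output is uniform on $R_Q$ and independent of $a_i$.

Working to $N$ binary places changes some rounded value with probability at most $\operatorname{poly}(K)2^{-N}=o(1)$. Since $\operatorname{poly}(K)\le2^{N^\eta}$ for large $K$, the total advantage is at most $\ell/N+o(1)=o(1)$. ∎

*Proof of Lemma 3.3.* For $i\ne i^*$, the $g_{i,h}$ are uniform and independent of the $a_{i'}$, $W_h$, $y_h$ and $e^*$. Given $W_h$, $a_{i^*}$ and $e^*$, equation (2) makes $g_{i^*,h}$ a translate of the uniform element $y_h$. It follows that
$$(a_i,g_{i,h})_{i,h},\qquad e^*,\qquad (W_h)_h$$
are mutually independent, and that the first and last are uniform. The dataset depends only on the first.

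*Item 1.* This follows from a Gaussian tail bound and a union bound over the $j\ell$ coefficients.

*Item 2.* By (2), $y_h=g_{i^*,h}-e^*_h-a_{i^*}^{\top}W_hu_{i^*}$. Hence every triple $(r,\alpha,W)$ generated by the query satisfies
$$\sum_h\alpha_h\rho_r(y_h)=F_{i^*,e^*}(r,\alpha,W).$$
So the second coordinate of each sample is the one prescribed by $p_{i^*,e^*}$. It remains to show that the first coordinates are nearly independent and uniform.

The pairs $(r,\alpha)$ are independent and have the marginal distribution of $\nu$. The probability that some $r$ is drawn $\ell$ or more times is at most
$$M(m/M)^\ell=O(\kappa^{c+\zeta-\zeta\ell})=o(1).$$
Otherwise, each $\alpha$ lies in the span of the earlier vectors with the same $r$ with probability at most $1/Y$. Since $m/Y=o(1)$, with probability $1-o(1)$ the vectors $\alpha$ drawn for each $r$ are linearly independent.

The matrices $\rho_r(W_h)$ are independent and uniform over all $r$ and $h$. Linearly independent combinations of them are therefore independent and uniform as well. Thus the $m$ triples are within distance $o(1)$ of $\nu^{\otimes m}$. Passing to the preimages under $\iota$ adds at most $m|\mathcal X|/n=o(1)$ to the distance.

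*Item 3.* Fix $i\ne i^*$ and $f\in\mathcal E$, and condition on everything except $g_i=(g_{i,h})_h$. The vectors $\rho_r(g_i-f)$ are uniform and independent over $r$. Call $r$ *bad* if $\rho_r(g_i-f)$ is a multiple of $\rho_r(g_{i^*}-e^*)$.

Since $\ell\ge2$, each $r$ is bad with probability at most $1/Y$. The probability that at least $M/4$ indices are bad is at most $2^MY^{-M/4}=o(1/k)$. A union bound excludes this for all pairs $(i,f)$.

If $r$ is not bad, the linear form $F_{i,f}(r,\cdot,\cdot)$ is not a multiple of $F_{i^*,e^*}(r,\cdot,\cdot)$. At a uniform point $(\alpha,W)$, the value of the first form is then uniform and independent of the value of the second. Their bits differ with probability at least $\frac12-\frac1{2Y}$. Therefore
$$\|p_{i,f}-p_{i^*,e^*}\|_1=2\Pr_w\big[\operatorname{bit}F_{i,f}(\iota(w))\ne\operatorname{bit}F_{i^*,e^*}(\iota(w))\big]\ge\tfrac34-o(1)>\tfrac12 .$$
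∎

## Appendix B: Omitted Proofs of Section 4

The row $a^*$ and the columns $c_r$ are revealed to the distinguisher, and their entries carry information about the hidden labels. The next lemma lets us simulate these entries without knowing the planted submatrix.

**Lemma B.1.** Let $U$ be the uniform distribution on a finite set of *traces*. Let $P_1,\dots,P_t$ be distributions with $P_i\le\Gamma U$ pointwise. Let $\varepsilon>0$ satisfy $\vartheta:=t\varepsilon\Gamma\le1/2$. Consider two ways to generate a label and a trace.

1. Choose each label $i$ with probability $\varepsilon$, and no label otherwise. Draw the trace from $P_i$ if the label is $i$, and from $U$ if there is no label.
2. Draw the trace $y$ from $U$. Choose each *tentative label* $i$ with probability $P_i(y)/(t\Gamma U(y))$, and none otherwise. Independently *activate* with probability $\vartheta$. Keep the tentative label only if activation occurs.

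The $\chi^2$-divergence of the second distribution from the first is at most $2\vartheta^2$.

*Proof.* Both give the pair $(i,y)$ probability $\varepsilon P_i(y)$. Both give trace $y$ with no label a probability between $(1-\vartheta)U(y)$ and $U(y)$. The divergence is therefore at most $\vartheta^2/(1-\vartheta)\le2\vartheta^2$. ∎

We will twice use the inequality $(1-\prod_r s_r)_+\le\sum_r(1-s_r)_+$ for $s_r\ge0$, together with the identity $d_{\rm TV}(H,H')=\mathbb E_{H}(1-H'/H)_+$.

*Proof of Lemma 4.4.* Let $H_0$ be the conditioned distribution produced by the reduction. In $H_0$, the row $a^*$ is uniform. Every other row independently receives each label $i\ne i^*$ with probability $1/(k-1)$.

**Step 1: choose the query columns first.** Define $H_1$ by choosing distinct uniform columns $c_1,\dots,c_m$ and giving $c_r$ the label $w_r$. The other columns, the rows and the entries are generated as in $H_0$.

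For a column labeling $\psi$, let $C_r$ be the number of columns labeled $w_r$. A compatible pair $(\psi,c)$ has probability $\Pr[\psi]\prod_r C_r^{-1}$ under $H_0$. Under $H_1$, it has probability
$$\frac{\Pr[\psi]\,(n/m^3)^m}{n(n-1)\cdots(n-m+1)}\ \ge\ \Pr[\psi]\,m^{-3m}.$$
Under $H_0$, each $C_r$ is binomial with mean $m^3$. Hence
$$d_{\rm TV}(H_0,H_1)\le\sum_{r=1}^m\mathbb E\,(1-C_r/m^3)_+\le m\cdot m^{-3/2}=o(1).$$
This bound includes the event that some $C_r$ is zero and the guess is abandoned.

**Step 2: simulate the revealed entries.** Fix $a^*$ and $c_1,\dots,c_m$ in $H_1$. All entries $D[a^*,c_r]$ equal one. Call the remaining rows and columns *ordinary*.

The trace of an ordinary row $a$ is $(D[a,c_r])_{r\in[m]}$. The trace of an ordinary column $c$ is the bit $D[a^*,c]$. The pairs (label, trace) are independent across all ordinary rows and columns, and each follows the first procedure of Lemma B.1.

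- For a row with label $i$, the trace is uniform subject to being one on $J_i$. We may take $\Gamma=2^{\ell_0}$, which is $k^{o(1)}$ because $m\to\infty$. Since $K\le k^{(1-\delta)/2}$, the activation probability is
$$\vartheta_1=2^{\ell_0}\frac{K-1}{k-1}\le k^{-1/2-\delta/2+o(1)}.$$
- For a column, we may take $\Gamma=2$. The activation probability is
$$\vartheta_2=2m^4|\Sigma|/n\le2n^{-3/4}.$$

Let $H_2$ use the second procedure for all ordinary rows and columns, and then fill in the remaining entries from the labels as before. The quantity $1+\chi^2$ is multiplicative over independent coordinates, and $k\vartheta_1^2+n\vartheta_2^2=o(1)$. Hence $d_{\rm TV}(H_1,H_2)=o(1)$.

**Step 3: apply BPC.** Given a matrix $G\in\{0,1\}^{k\times n}$, run the following simulator.

1. Choose $a^*$ and distinct $c_1,\dots,c_m$ uniformly, and set $D[a^*,c_r]=1$ for all $r$.
2. Draw the traces and tentative labels of all ordinary rows and columns as in the second procedure.
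3. For an ordinary row $a$ and an ordinary column $c$, set $D[a,c]=G[a,c]$ if their tentative labels satisfy $i\sim w$. Otherwise use a fresh uniform bit.

With the relation $\sim$, the index $i^*$ and the labels $w_r$ hardwired, the simulator has polynomial size.

Suppose $G$ is planted, with each row included independently with probability $\vartheta_1$ and each column with probability $\vartheta_2$. Interpret inclusion as activation. An ordinary entry of $D$ is then forced to one exactly when its row and column are both active and their tentative labels satisfy $i\sim w$. All other ordinary entries are independent and uniform. The output is therefore distributed as $H_2$.

Suppose instead that $G$ is uniform. Then all entries of $D$ other than the $m$ entries $D[a^*,c_r]$ are independent and uniform. Call this output distribution $H_3$.

By Markov's inequality, with probability $1-o(1)$ the planted submatrix has at most $k^{1/2-\delta/4}$ rows and at most $n^{1/3}$ columns. Given its dimensions, its position is uniform. Thus BPC implies that polynomial-size circuits have advantage $o(1)$ in distinguishing $H_2$ from $H_3$.

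**Step 4: compare with independent samples.** Let $H_4$ be the distribution of $(D,a^*,c_1,\dots,c_m)$ in $\mathrm{RDE}(m)$. Let $Z$ be the number of ones in row $a^*$. When the $c_r$ are distinct elements of that row's support,
$$\frac{H_3(D,a^*,c)}{H_4(D,a^*,c)}=\frac{2^mZ^m}{n(n-1)\cdots(n-m+1)}\ge\Big(\frac{2Z}{n}\Big)^m .$$
Under $H_4$, the variable $Z$ is binomial with parameters $n$ and $1/2$. The probability of an empty row or a repeated sample is $O(m^2/n)$. Since $m\le n^{1/16}$,
$$d_{\rm TV}(H_3,H_4)\le O(m^2/n)+m\,\mathbb E\,(1-2Z/n)_+=O\big(m^2/n+m/\sqrt n\big)=o(1).$$

Combining the four steps proves the lemma. ∎
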